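\documentclass[10pt]{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\D}{\mathbf D}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\F}{\mathcal F}

\title{Duality for handlebody groups via the disc complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Wade proved that handlebody groups are virtual duality groups, and in positive genus they identified the dualising module with the homology of the complex of non-simple disc systems. We give a short proof of both results. Duality follows from a dimension count for stabilisers in the disc complex. The dualising module is read off from a union of faces of thick Teichm\"uller space.
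\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fundamental group of a closed aspherical manifold inherits Poincar\'e duality from the manifold. Bieri and Eckmann \cite{BE} isolated a weaker property, shared by many more groups. They call $G$ a \emph{duality group of dimension $n$} if there is a $G$-module $D$, the \emph{dualising module}, for which one has natural isomorphisms
\[ H^k(G,A)\cong H_{n-k}(G,D\otimes A) \]
for every $k$ and every $G$-module $A$. A \emph{virtual duality group} is a group containing a duality group with finite index. Examples include arithmetic groups \cite{BS}, mapping class groups of surfaces \cite{Harer} and $\mathrm{Out}(F_n)$ \cite{BF}.

Let $V$ be a handlebody of genus $g$ whose boundary carries $b$ marked discs and $p$ marked points. We always assume that $2g-2+b+p>0$. The \emph{handlebody group} $\Mod(V)$ consists of the isotopy classes of orientation-preserving diffeomorphisms of $V$ that fix the markings pointwise. McCullough \cite{McC} established virtual duality in genus two, and the general case was settled by Petersen and Wade \cite{PW}. The purpose of this paper is to give a simpler proof of their three theorems, which we now state.

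\begin{thmA}[Petersen--Wade]\label{A}
The group $\Mod(V)$ is a virtual duality group. Its dimension is
\[ d(g,b,p)=\begin{cases} 4g-5 & \text{if } b=p=0,\\ 4g-4+2b+p & \text{if } g>0 \text{ and } b+p>0,\\ 2b+p-3 & \text{if } g=0.\end{cases} \]
\end{thmA}

For a surface, the dualising module is the reduced homology of the curve complex \cite{Harer}. For a handlebody, the curve complex is replaced as follows. Let $S$ be the surface obtained from $\partial V$ by deleting the marked points and the interiors of the marked discs.

\begin{defn}
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves on $S$, and a \emph{curve system} is a set of curves with disjoint representatives. A \emph{meridian} is a curve that bounds a disc in $V$. Disjoint meridians bound disjoint discs, unique up to isotopy, so a curve system made of meridians is called a \emph{disc system}. It is \emph{simple} if cutting $V$ along its discs leaves only balls. The nonempty disc systems are the simplices of the \emph{disc complex} $\D=\D(V)$, and the non-simple ones form a subcomplex $\NS=\NS(V)$.
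\end{defn}

For $g>0$, put $\nu(g,0,0)=2g-3$, and put $\nu(g,b,p)=2g-4+b+p$ when $b+p>0$.

\begin{thmA}[Petersen--Wade]\label{B}
If $g>0$, then $\NS(V)$ has the homology of a wedge of spheres of dimension $\nu(g,b,p)$. That is, $\widetilde H_*(\NS(V),\Z)$ is free abelian and concentrated in degree $\nu(g,b,p)$.
\end{thmA}

\begin{thmA}[Petersen--Wade]\label{C}
If $g>0$, then every torsion-free subgroup of finite index in $\Mod(V)$ has dualising module $\widetilde H_{\nu(g,b,p)}(\NS(V),\Z)$.
\end{thmA}

\begin{rem}
We use the convention $\widetilde H_{-1}(\varnothing,\Z)=\Z$, which covers the case $g=b+p=1$. For $g\geq3$, a separate direct argument in \cite[\S5]{PW} shows that $\NS$ is simply connected, which upgrades Theorem~\ref{B} to a homotopy equivalence. We do not repeat that argument.
\end{rem}

\subsection{An outline of the proofs}

Suppose that $b=p=0$, and write $G=\Mod(V)$. Theorem~\ref{A} amounts to showing that $H^*(G,\Z G)$ is torsion-free and concentrated in degree $4g-5$. There is nothing above this degree, by Harer's bound for the larger group $\Mod(S)$. To see that there is nothing below it, let $G$ act on the contractible complex $\D$. By induction on the genus, the stabiliser of an $i$-simplex is a virtual duality group, and an Euler characteristic count shows that its dimension is at least $4g-5-i$. So the spectral sequence of the action vanishes in total degrees below $4g-5$. The same spectral sequence shows that $H^{4g-5}(G,\Z G)$ is free abelian.

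To identify this module, let $X$ be the union of those faces of thick Teichm\"uller space that are indexed by simple disc systems. The nerve theorem shows that $X$ is contractible, and $G$ acts on it properly and cocompactly. Since $X$ has one open face for each simplex of $\D$ outside $\NS$, its compactly supported cohomology is computed by the simplicial chain complex of the pair $(\D,\NS)$. Hence
\[ H^j(G,\Z G)\cong H^j_c(X)\cong H_{6g-7-j}(\D,\NS)\cong\widetilde H_{6g-8-j}(\NS), \]
and Theorems~\ref{B} and~\ref{C} follow.

\subsection{Earlier work}

Petersen and Wade construct a contractible manifold with corners on which $G$ acts cocompactly, and model its boundary by a poset of three-coloured disc systems. They show that this poset is equivalent to the suspension of $\NS$, and then bound the homological dimension of $\NS$ by analysing links. None of these steps is needed here. We use three classical inputs, all of which they use as well: contractibility of the disc complex, Harer's bound, and the face structure of thick Teichm\"uller space.

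Several ideas are borrowed. The shape of the induction is that of \cite[\S5]{PW}, which in turn adapts arguments of Harer and Ivanov \cite{Harer,Ivanov}: one cuts along discs in the unmarked case, counts Euler characteristics, and treats markings by exact sequences. The action on $\D$ was used to study finiteness properties and homology in \cite{McC,Hirose,AHHW}. Deducing duality from an action with infinite stabilisers is a method of Brown and Meier \cite{BM}, and Proposition~\ref{criterion} is a variant of their criteria. The space $X$ and its contractibility are due to Hainaut and Petersen \cite{HP}; see also \cite[\S3.2]{PW}. We reprove contractibility directly, by an induction parallel to the one used by Giansiracusa \cite[Proposition 6.3]{Gian} for the poset of simple disc systems.

The simplification comes from two observations. The dimension count can be applied to stabilisers, so that Theorem~\ref{A} needs no classifying space. And $X$ need not be thickened to a manifold, because its own faces already exhibit the dualising module.

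\section{Background on duality groups}

We use the following standard facts; see \cite{BE} and \cite[Chapter VIII]{Brown}. As usual, we turn right modules into left modules by inversion.

\begin{enumerate}
\item[(D1)] A group $G$ is a duality group of dimension $n$ if and only if it is of type $\mathit{FP}$ and $H^*(G,\Z G)$ is torsion-free and concentrated in degree $n$. The dualising module is then $H^n(G,\Z G)$. (See \cite[VIII.10.1]{Brown}, and \cite{Brown75} for the necessity of $\mathit{FP}$.)
\item[(D2)] If $H\leq G$ has finite index, then $H^*(G,\Z G)\cong H^*(H,\Z H)$ as $H$-modules. If moreover $H$ is torsion-free and $G$ is a virtual duality group, then $H$ is a duality group \cite[Theorems 3.2 and 3.3]{BE}.
\item[(D3)] An extension of one duality group by another is a duality group. The dimensions add, and the dualising modules are tensored \cite[Theorem 3.5]{BE}.
\item[(D4)] If $G$ acts simplicially, properly and cocompactly on a contractible simplicial complex $X$, then $H^*(G,\Z G)\cong H^*_c(X,\Z)$ as $G$-modules \cite[VIII.7.5 and \S VIII.7, Exercise 4]{Brown}.
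\end{enumerate}

For Theorem~\ref{B} we need the dualising module to be free abelian, and not just torsion-free. We therefore carry this property through the induction.

\begin{defn}
Let $\F_n$ be the class of virtual duality groups $G$ of dimension $n$ for which $H^n(G,\Z G)$ is free abelian.
\end{defn}

By (D2), membership of $\F_n$ is unaffected by passing to subgroups or overgroups of finite index. By (D3), if $K\in\F_k$ and $Q\in\F_m$, then $K\times Q\in\F_{k+m}$. If $K$ is also torsion-free, then every extension with kernel $K$ and quotient $Q$ lies in $\F_{k+m}$. The kernels that we shall meet are $\Z^k\in\F_k$, closed hyperbolic surface groups, which lie in $\F_2$, and nontrivial free groups of finite rank, which lie in $\F_1$.

\begin{prop}\label{criterion}
Let $G$ be a virtually torsion-free group with $\operatorname{vcd}G\leq n$. Suppose that $G$ acts on a contractible simplicial complex with finitely many orbits of simplices, and that the stabiliser $G_\sigma$ of each simplex $\sigma$ lies in $\F_m$ for some $m\geq n-\dim\sigma$. Then $G\in\F_n$.
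\end{prop}

\begin{proof}
After passing to a subgroup of finite index, we may assume that $G$ is torsion-free. Then $\operatorname{cd}G\leq n$, and each $G_\sigma$ is a duality group, hence of type $\mathit{FP}$. It follows that $G$ is of type $\mathit{FP}_\infty$ \cite[Proposition 1.1]{Brown87}, and so of type $\mathit{FP}$.

Consider the spectral sequence of the action \cite[\S VII.7]{Brown},
\[ E_1^{ij}=\bigoplus_{\sigma} H^j(G_\sigma,\Z G\otimes\Z_\sigma)\ \Longrightarrow\ H^{i+j}(G,\Z G). \]
Here $\sigma$ runs over representatives of the finitely many orbits of $i$-simplices, and $\Z_\sigma$ is the orientation module. The $G_\sigma$-module $\Z G\otimes\Z_\sigma$ is free and $G_\sigma$ is of type $\mathit{FP}$, so each summand is a direct sum of copies of $H^j(G_\sigma,\Z G_\sigma)$. Thus $E_1^{ij}$ is free abelian, and it vanishes for $i+j<n$.

In particular $H^k(G,\Z G)=0$ for $k<n$. Also, no nonzero differential arrives in total degree $n$, so $E_\infty^{i,n-i}$ is a subgroup of $E_1^{i,n-i}$. Hence $H^n(G,\Z G)$ has a finite filtration with free abelian quotients, and is free abelian. Finally $H^k(G,\Z G)=0$ for $k>n$ because $\operatorname{cd}G\leq n$. Now apply (D1).
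\end{proof}

\section{The action on the disc complex}

\subsection{Standard facts about handlebodies}

Restriction to the boundary identifies $\Mod(V)$ with the subgroup of mapping classes that extend over $V$ in the pure mapping class group $\Mod(S)$; see \cite{Hensel}. In particular $\Mod(V)$ is virtually torsion-free \cite[Theorem 6.9]{FM}. We quote two theorems.

\begin{thm}[Harer \cite{Harer}]\label{harer}
If $S$ is closed of genus $g\geq2$, then $\operatorname{vcd}\Mod(S)\leq 4g-5$.
\end{thm}

\begin{thm}[{McCullough \cite[Theorem 5.3]{McC}, Hatcher--Wahl \cite[Proposition 8.1]{HW}}]\label{contractible}
If $g>0$, then $\D(V)$ is contractible, for any $b$ and $p$.
\end{thm}

Suppose that $b=0$, and let $\sigma$ be a disc system. The \emph{pieces} of $\sigma$ are the handlebodies $V_1,\dots,V_s$ obtained by cutting $V$ along $\sigma$ and collapsing both copies of each disc to marked points. Each piece again satisfies our standing assumption on the Euler characteristic. By the usual innermost disc argument, a curve on a piece is a meridian of that piece exactly when it is a meridian of $V$. So the link of $\sigma$ in $\D$ is the join
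\begin{equation}\label{link}
\operatorname{lk}(\sigma)=\D(V_1)*\dots*\D(V_s).
\end{equation}
The $\Mod(V)$-orbit of $\sigma$ is determined by its dual graph, with each vertex labelled by the genus and the original marked points of its piece. Indeed, given an isomorphism of labelled graphs, one chooses diffeomorphisms between corresponding pieces and glues them. Since $|\sigma|\leq3g-3+p$, \emph{there are finitely many orbits of disc systems}.

The following sequences are well known; compare \cite{Hensel} and \cite[\S1.1]{AHHW}.

\begin{lem}\label{sequences}\leavevmode
\begin{enumerate}
\item Let $V^\bullet$ be $V$ with each marked disc replaced by a marked point. There is a central extension $1\to\Z^b\to\Mod(V)\to\Mod(V^\bullet)\to1$.
\item Let $b=0$, and let $V^+$ be $V$ with one more marked point. There is an exact sequence $1\to\pi_1(S)\to\Mod(V^+)\to\Mod(V)\to1$.
\item Let $b=0$, and let $\sigma$ be a system of $k$ discs with pieces $V_1,\dots,V_s$. The stabiliser of $\sigma$ in $\Mod(V)$ has a finite-index subgroup $G^0_\sigma$ with an exact sequence
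\[ 1\to\Z^k\to G_\sigma^0\to\Mod(V_1)\times\dots\times\Mod(V_s)\to1. \]
\end{enumerate}
\end{lem}

\begin{proof}
In (3), let $G^0_\sigma$ consist of the classes that preserve each curve of $\sigma$ and each of its sides. The corresponding sequences for surfaces are the capping, Birman and cutting sequences \cite[Proposition 3.19, Theorem 4.6, Proposition 3.20]{FM}. So it suffices to check that a class in the middle surface group extends over the handlebody if and only if its image on the right does.

For (1) and (2) this holds because extendability depends only on the isotopy class on the unmarked surface $\partial V$. For (3), represent the class by a diffeomorphism $f$ that is the identity near the curves of $\sigma$. Extensions over the pieces glue to an extension over $V$. Conversely, an extension of $f$ takes the discs of $\sigma$ to discs with the same boundary. As $V$ is irreducible, the extension can be isotoped rel boundary so as to preserve these discs, and it then restricts to the pieces.
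\end{proof}

\subsection{The dimension count}

\begin{thm}\label{main}
The group $\Mod(V)$ lies in $\F_{d(g,b,p)}$.
\end{thm}

\begin{proof}
We first dispose of the markings. We have $d(g,b,p)=d(g,0,b+p)+b$, so by Lemma~\ref{sequences}(1) we may assume that $b=0$. Next, $d(g,0,p+1)-d(g,0,p)$ equals $2$ if $p=0$ and $1$ if $p>0$, which in both cases is the dimension of $\pi_1(S)$. So by Lemma~\ref{sequences}(2) it suffices, in each genus, to treat the smallest permitted $p$.

We now induct on $g$. For $(g,p)=(0,3)$ the group is trivial, and $d=0$. For $(g,p)=(1,1)$ it is the stabiliser $\Z\times\Z/2$ of the unique meridian in $\mathrm{SL}_2(\Z)$, and $d=1$.

Let $g\geq2$ and $p=0$. We apply Proposition~\ref{criterion}, with $n=4g-5$, to the action of $\Mod(V)$ on $\D$. We have $\operatorname{vcd}\Mod(V)\leq n$ by Theorem~\ref{harer}. The complex is contractible by Theorem~\ref{contractible}, and there are finitely many orbits of simplices. It remains to examine the stabilisers.

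Let $\sigma$ be a system of $k\geq1$ discs, whose pieces $V_i$ have genus $g_i$ and $p_i\geq1$ marked points. Since $V$ is unmarked, each disc of $\sigma$ is either nonseparating or has positive genus on both sides. Hence $g_i<g$ for all $i$. By induction and Lemma~\ref{sequences}(3), the stabiliser of $\sigma$ lies in $\F_m$, where $m=k+\sum_i d(g_i,0,p_i)$. Counting marked points and Euler characteristics gives
\[ \sum_i p_i=2k \qquad\text{and}\qquad \sum_i(2g_i-2+p_i)=2g-2. \]
Moreover $d(g_i,0,p_i)\geq 4g_i-4+p_i=2(2g_i-2+p_i)-p_i$, with equality unless $g_i=0$. Therefore
\[ m\ \geq\ k+2(2g-2)-2k\ =\ (4g-5)-(k-1)\ =\ n-\dim\sigma. \qedhere \]
\end{proof}

\section{A classifying space made of faces}

Throughout this section $g>0$ and $b=0$, and we put $N=6g-6+2p$.

\subsection{Thick Teichm\"uller space}

The Teichm\"uller space of $S$ is an $N$-manifold, oriented by its complex structure. Write $\ell_\alpha$ for the hyperbolic length function of a curve $\alpha$. Fix a sufficiently small $\eps>0$, and let $W$ be the \emph{thick part}, on which $\ell_\alpha\geq\eps$ for all $\alpha$. For a set $\sigma$ of curves, put
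\[ W_\sigma=\{x\in W:\ \ell_\alpha(x)=\eps\text{ for all }\alpha\in\sigma\}. \]
Let $W_\sigma^\circ\subset W_\sigma$ be the subset on which all other curves are longer than $\eps$.

The following description of $W$ underlies the proof of duality for $\Mod(S)$; see \cite[\S3]{Harer} and \cite{Ivanov}. For accounts of the individual statements, see \cite[Proposition 1.1]{JW} for the corners, cocompactness and equivariant triangulation, and \cite[Proposition 2.1]{IJ} for the faces.

\begin{thm}\label{thick}\leavevmode
\begin{enumerate}
\item The space $W$ is an $N$-manifold with corners, on which $\Mod(S)$ acts properly and cocompactly, preserving the orientation. Near a point of $W^\circ_\sigma$, the functions $\ell_\alpha-\eps$ with $\alpha\in\sigma$ are part of a coordinate system modelling $W$ on $[0,\infty)^{\sigma}\times\R^{N-|\sigma|}$.
\item The set $W_\sigma$ is nonempty exactly when $\sigma$ is a curve system. It is then a contractible manifold with corners of dimension $N-|\sigma|$, with interior $W^\circ_\sigma$.
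\item The faces $W_\sigma$ form a locally finite family, and they are subcomplexes of a $\Mod(S)$-invariant triangulation of $W$.
\end{enumerate}
\end{thm}

\subsection{The union of the simple faces}

\begin{defn}
Let $X\subset W$ be the union of the faces $W_\sigma$, where $\sigma$ ranges over the simple disc systems of $V$.
\end{defn}

\begin{lem}\label{simple}
Let $\sigma$ be a simple disc system. Every curve system containing $\sigma$ is a simple disc system, and the stabiliser of $\sigma$ in $\Mod(S)$ is contained in $\Mod(V)$.
\end{lem}

\begin{proof}
The pieces of $\sigma$ are balls. A curve disjoint from $\sigma$ lies on the boundary of one of them and bounds a disc there, and cutting a ball along discs leaves balls. A diffeomorphism of $S$ preserving $\sigma$ extends first over the discs of $\sigma$ and then over the balls.
\end{proof}

The first assertion says that $X$ is the disjoint union of the open faces $W_\sigma^\circ$ with $\sigma$ a simple disc system.

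\begin{prop}[cf.\ Hainaut--Petersen \cite{HP}]\label{model}
The space $X$ is contractible, and $\Mod(V)$ acts on it properly and cocompactly.
\end{prop}

\begin{proof}
The action is proper because the action on $W$ is. Choose a compact set $K\subset W$ whose $\Mod(S)$-translates cover $W$, and let $\sigma$ be a simple disc system. Only finitely many translates of $W_\sigma$ meet $K$, say $f_1^{-1}W_\sigma,\dots,f_r^{-1}W_\sigma$. Then $W_\sigma$ is covered by the translates of the compact set $W_\sigma\cap\bigcup_i f_iK$ under the stabiliser of $\sigma$ in $\Mod(S)$. This stabiliser lies in $\Mod(V)$ by Lemma~\ref{simple}. As there are finitely many orbits of disc systems, the action on $X$ is cocompact.

We show that $X_\tau=X\cap W_\tau$ is contractible for every disc system $\tau$, by downward induction on $|\tau|$. The case $\tau=\varnothing$, whose link is all of $\D$, is the desired statement. If $\tau$ is simple, then $X_\tau=W_\tau$ is contractible.

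Suppose that $\tau$ is not simple. Every point of $X_\tau$ lies in $W^\circ_\sigma$ for some simple $\sigma\supsetneq\tau$. So $X_\tau$ is covered by the subcomplexes $X_{\tau\cup\{\alpha\}}$, where $\alpha$ ranges over the vertices of $\operatorname{lk}(\tau)$. For a nonempty set $\rho$ of such vertices, the corresponding intersection is $X\cap W_{\tau\cup\rho}$. This is empty if $\rho$ is not a simplex of $\operatorname{lk}(\tau)$, and is otherwise contractible by induction. The nerve theorem \cite[Theorem 10.6]{Bj} now gives $X_\tau\simeq\operatorname{lk}(\tau)$. Some piece of $\tau$ has positive genus, so by Theorem~\ref{contractible} one factor of the join \eqref{link} is contractible. Hence so is the join.
\end{proof}

\begin{prop}\label{cochains}
For every $j$ there is a $\Mod(V)$-equivariant isomorphism
\[ H^j_c(X,\Z)\cong H_{N-1-j}(\D,\NS;\Z). \]
\end{prop}

\begin{proof}
Let $X^j\subset X$ be the union of the faces of dimension at most $j$, a closed subset. Then $X^j\setminus X^{j-1}$ is the topological disjoint union of the $W^\circ_\sigma$ with $\sigma$ simple and $|\sigma|=N-j$. Each of these is a contractible $j$-manifold without boundary. By Poincar\'e duality, its compactly supported cohomology is a single copy of $\Z$ in degree $j$, with a generator determined by a choice of orientation. Just as for cellular cohomology, it follows that $H^*_c(X)$ is the cohomology of the complex
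\[ C^j=H^j_c(X^j\setminus X^{j-1})=\bigoplus_{\substack{\sigma\text{ simple}\\ |\sigma|=N-j}}H^j_c(W_\sigma^\circ), \]
whose differential $\delta$ is the connecting homomorphism.

Put $k=N-j$. An ordering $\alpha_1,\dots,\alpha_k$ of $\sigma$ orients $W_\sigma$ as an iterated boundary,
\[ W\supset W_{\{\alpha_1\}}\supset W_{\{\alpha_1,\alpha_2\}}\supset\dots\supset W_\sigma. \]
Write $[\alpha_1,\dots,\alpha_k]\in C^j$ for the resulting generator. In the local model of Theorem~\ref{thick}(1), one sees that transposing two of the $\alpha_i$ changes its sign. So $C^j$ is identified with the group $C_{k-1}(\D,\NS)$ of relative oriented simplicial chains. The identification is equivariant, because $\Mod(V)$ preserves the orientation of $W$.

To compute $\delta$, let $\rho$ be a simple system of $k-1$ discs, and put $M=W_\rho\setminus X^{j-1}$. This is a closed subset of $X^{j+1}\setminus X^{j-1}$. It is a manifold with interior $W_\rho^\circ$, whose boundary components are the $W^\circ_\sigma$ with $\sigma\supset\rho$ and $|\sigma|=k$. By naturality, the $\rho$-component of $\delta$ is the projection to $H^j_c(\partial M)$ followed by the connecting map $H^j_c(\partial M)\to H^{j+1}_c(W^\circ_\rho)$. The latter is Poincar\'e dual to $H_0(\partial M)\to H_0(M)$. So it sends the generator given by the boundary orientation of each component to the generator given by the orientation of $M$, up to a sign that depends only on $j$. Moving $\alpha_i$ to the last position costs a sign $(-1)^{k-i}$, and we obtain
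\[ \delta[\alpha_1,\dots,\alpha_k]=\pm\sum_i(-1)^i[\alpha_1,\dots,\widehat{\alpha_i},\dots,\alpha_k], \]
where the non-simple terms are omitted and the overall sign depends only on $k$. Up to this sign, $\delta$ is the boundary operator of $C_*(\D,\NS)$.
\end{proof}

\section{Proof of the main theorems}

Theorem~\ref{A} is contained in Theorem~\ref{main}. The other two theorems follow from one formula.

\begin{prop}\label{formula}
Let $g>0$ and $G=\Mod(V)$. For every $j$ there is an isomorphism of $G$-modules
\[ H^j(G,\Z G)\cong\widetilde H_{6g-8+3b+2p-j}(\NS(V),\Z). \]
\end{prop}

\begin{proof}
Suppose first that $b=0$. By (D4), Propositions~\ref{model} and~\ref{cochains}, and the contractibility of $\D$, we have
\[ H^j(G,\Z G)\cong H^j_c(X)\cong H_{N-1-j}(\D,\NS)\cong\widetilde H_{N-2-j}(\NS), \]
and $N-2=6g-8+2p$.

In general, let $Q=\Mod(V^\bullet)=G/\Z^b$, as in Lemma~\ref{sequences}(1). Poincar\'e duality for the central subgroup $\Z^b$ shows that $H^*(\Z^b,\Z G)$ is concentrated in degree $b$, where it is the bimodule $\Z Q$. The Hochschild--Serre spectral sequence therefore gives $H^j(G,\Z G)\cong H^{j-b}(Q,\Z Q)$ as $G$-modules. Now $\NS(V)=\NS(V^\bullet)$, with $G$ acting through $Q$, and $V^\bullet$ has $b+p$ marked points and no marked discs. The formula thus follows from the first case.
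\end{proof}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
By Theorem~\ref{main}, together with (D1) and (D2), the group $H^*(G,\Z G)$ is free abelian and concentrated in degree $d(g,b,p)$. Since
\[ d(g,b,p)+\nu(g,b,p)=6g-8+3b+2p, \]
Proposition~\ref{formula} shows that $\widetilde H_*(\NS(V),\Z)$ is free abelian and concentrated in degree $\nu(g,b,p)$. This is Theorem~\ref{B}.

If $H\leq G$ is torsion-free of finite index, then by (D1) and (D2) it is a duality group whose dualising module is the restriction of $H^{d(g,b,p)}(G,\Z G)$. By Proposition~\ref{formula}, this module is $\widetilde H_{\nu(g,b,p)}(\NS(V),\Z)$. This is Theorem~\ref{C}.
\end{proof}

\end{document}
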